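# Stable spin-flip induced superflow in a ring of hard-core bosons with superexchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ferromagnetic $t$–$J$ ring of spin-1/2 hard-core bosons is studied beyond the Nagaoka limit, at small hole density $\delta$ and with a barrier. It is proved that for $J>t\delta$, flipping a fraction $x<1/2$ of the spins locks the spin-generated twist to $\pm2\pi x$. The lowest states with this total spin carry a current, which is found in closed form. On a clean ring it exceeds the single-flip current by a factor equal to the number of flips. Even with the barrier, it survives for a time exponential in the particle number. For $J\ll t\delta$ it disappears.

## I. Introduction

Ring traps allow superfluidity of cold atoms to be tested directly, by preparing a current and watching whether it decays [1]. In a two-component gas the outcome depends on the length of the total spin [2]. Here we study this dependence for strongly correlated bosons.

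In Ref. [3] Kesharpu and Kochetov solved the ring of $N$ spinful hard-core bosons in the Nagaoka limit $J=0$. They showed that the spin momentum acts on the charge as a twisted boundary condition, and that one flipped spin forces a twist $2\pi/N$. In Refs. [4,5] the related response of strongly repulsive mixtures to an external flux was obtained. In Refs. [6,7] metastable currents of mixtures were studied in mean-field theory. Closest in its physics to the present work is Ref. [8], where current-carrying spin helices were analysed with a classical functional containing the superfluid and spin stiffnesses. In Refs. [9,10] such helices, or Bloch walls, were identified as the lowest states of the Heisenberg ferromagnet at given momentum, using the Bethe ansatz, numerics and a variational calculation.

The effect found in Ref. [3] has two limitations. The twist vanishes as $N\to\infty$, and with two or more flips the lowest level has no twist at all. Also, as its authors point out, their condition for superfluidity is only necessary, because it says nothing about stability. We know of no many-body proof of stability for this system.

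*The aim of this work is to give a sufficient condition: with superexchange, spin flips produce a twist of order one in the lowest states of a spin sector, and the resulting current is exponentially long-lived.* In Sec. II we separate spin and charge at $J>0$. In Sec. III we state and prove the main theorem. Sec. IV summarises the results. The technical estimates are proved in the appendices.

## II. The Model

We take $N$ bosons on $L$ sites, with $N_h=L-N\ge1$ holes and $\delta=N_h/L$. With $\hbar=1$, $t>0$ and $J\ge0$, the Hamiltonian is $H=H_c+JW$, where

$$
H_c=-t\sum_{i,\sigma}\big(\tilde b^\dagger_{i\sigma}\tilde b_{i+1,\sigma}+\text{H.c.}\big)+Vn_0,\qquad
W=\sum_i n_in_{i+1}\Big(\tfrac12-2\,\mathbf S_i\cdot\mathbf S_{i+1}\Big).\tag{1}
$$

The operators $\tilde b$ obey the single occupancy constraint, and $V$ is a barrier on site $0$. The model of Ref. [3] is $J=V=0$.

Label the particles in cyclic order, $r_1<\dots<r_N<r_1+L$, with all coordinates taken modulo a common shift by $L$. A state is a function $\Psi(r)\in(\mathbb C^2)^{\otimes N}$ obeying

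$$
\Psi(r_2,\dots,r_N,r_1+L)=T\,\Psi(r_1,\dots,r_N),\tag{2}
$$

where $T(v_1\otimes\dots\otimes v_N)=v_2\otimes\dots\otimes v_N\otimes v_1$. We use three operators:

- $X_j$ moves particle $j$ one site to the right, if that site is empty.
- $P_j$ exchanges the spins $j$ and $j+1$, with labels taken modulo $N$.
- $f_j$ equals 1 if particles $j$ and $j+1$ are neighbours, and 0 otherwise.

Then $H_c=-t\sum_j(X_j+X_j^\dagger)+Vn_0$ and $W=\sum_jf_j(1-P_j)$. The particle current and the Heisenberg Hamiltonian of the spin sequence are

$$
I=\frac{it}{L}\sum_j(X_j-X_j^\dagger),\qquad K=\sum_j(1-P_j).
$$

Write $T=e^{i\theta}$ with $\theta\in(-\pi,\pi]$. By Eq. (2), $H_c$ describes spinless hard-core bosons with twist $\theta$, as in Ref. [3]. Let $E_c(\theta)$ be their ground state energy. Its minimum is $E_0=E_c(0)$.

For $J>0$ the twist is not conserved. However, the Ogata–Shiba factorisation [11] survives as an operator inequality, uniformly in the size of the ring.

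**Proposition 1** [App. A]. *There are absolute constants $\gamma_0,C>0$ such that, if $\gamma=\max(\delta^2,J/t,|V|/t)\le\gamma_0$, then*

$$
(1-C\gamma^{1/3})(H_c-E_0+JK)\le H-E_0\le H_c-E_0+JK.\tag{3}
$$

Let $\mathcal H_k$ be the sector with $k$ flips, $S=S^z=N/2-k$. By spin rotation symmetry, the choice $S^z=S$ loses nothing. From now on $o(\cdot)$ refers to an arbitrary sequence of rings with

$$
\delta\to0,\quad N_h\to\infty,\quad \frac kN\to x\in\Big(0,\frac12\Big),\quad \frac{J}{t\delta}\to\kappa>0,\quad\frac{V}{2\pi t\delta}\to g.\tag{4}
$$

The barrier then has transmission $1/(1+g^2)$ at the Fermi level. The natural unit of energy and current is $u=t\delta/L$. In particular, $JK=u(\kappa+o(1))NK$.

The charge energy is given by the formula of Gogolin and Prokof'ev [12], which we justify for the limit (4) in App. B. Uniformly in $\theta$,

$$
E_c(\theta)=E_0+u\,[a(\theta)+o(1)],\qquad a(\theta)=A(\theta)^2-A(0)^2,\qquad A(\theta)=\arccos\frac{\cos\theta}{\sqrt{1+g^2}}.\tag{5}
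$$

Multiplying $X_j$ by $e^{-i\alpha/L}$ shifts the twist by $\alpha$. Since $\sum_j(X_j+X_j^\dagger)\le2N_h$, this gives the operator inequality

$$
E_c(\theta+\alpha)\le H_c+L\sin(\alpha/L)\,I+u\alpha^2.\tag{6}
$$

Adding the inequalities for $\pm\alpha$ in the ground state at twist $\theta$, we get

$$
E_c(\theta+\alpha)+E_c(\theta-\alpha)-2E_c(\theta)\le2u\alpha^2.\tag{7}
$$

Hence $a''\le2$. Together with Eq. (5), this gives $0<a'(\theta)\le2\theta$ for $0<\theta<\pi$.

For the spins we need the chirality

$$
\chi=\frac1{N^3}\sum_{i,j,l\ \text{distinct}}\sin\frac{2\pi(l-j)}N\;\mathbf S_i\cdot(\mathbf S_j\times\mathbf S_l),\qquad \chi_0=\tfrac14x(1-x)(1-2x),
$$

where $i,j,l$ are particle labels. It commutes with $T$, with $H_c$ and with the total spin.

**Proposition 2** [Apps. C, D]. *Let $\psi$ be normalised spin states with $S=S^z=N/2-k$ and $T\psi=e^{i\theta}\psi$, where $k/N\to x\in(0,1/2)$ and $\theta\to2\pi y$, $|y|\le1/2$.*

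*(i) One has*

$$
\liminf N\langle K\rangle\ge4\pi^2\big[\max(|y|,x)-y^2\big].\tag{8}
$$

*(ii) If $|y|=x$ and $N\langle K\rangle\to4\pi^2x(1-x)$, then $\|(\chi-\chi_0\operatorname{sgn}y)\psi\|\to0$.*

*(iii) For each fixed integer $m\neq0$ there are such states with $\theta=2\pi mk/N$ modulo $2\pi$ and $N\langle K\rangle\to4\pi^2m^2x(1-x)$.*

For $|y|\ge x$, the right side of Eq. (8) is the dispersion found in Refs. [9,10]. For $|y|<x$, it bounds the cost of unwinding the helix at fixed total spin, which is what stabilises the current.

## III. Ground state properties and Superfluidity

Let $E_k$ be the lowest energy in $\mathcal H_k$. We call normalised states in $\mathcal H_k$ *low-lying* if $\langle H\rangle\le E_k+o(u)$. Let $w_\pm$ be the probabilities that $\pm\theta>0$.

**Theorem.** *The following hold in the limit (4).*

*(a) If $\kappa>1$, then*

$$
E_k=E_0+u\big[4\pi^2\kappa\,x(1-x)+a(2\pi x)+o(1)\big].\tag{9}
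$$

*In every low-lying state, $|\theta|\to2\pi x$ in probability and $\langle I\rangle=(w_+-w_-)I_*+o(u)$, where*

$$
I_*=u\,a'(2\pi x)=\frac{2t\delta}{L}\,\frac{A(2\pi x)\sin2\pi x}{\sqrt{g^2+\sin^22\pi x}}>0.\tag{10}
$$

*There are low-lying states with $w_+=1$, and others with $w_-=1$.*

*(b) If $\kappa>1$, there is $c=c(x,\kappa,g)>0$ such that every low-lying initial state satisfies*

$$
\langle I\rangle_\tau=\langle I\rangle_0+o(u)\quad\text{uniformly for times }|\tau|\le e^{cN}/t.\tag{11}
$$

*(c) If $\kappa\le1$, every low-lying state has $|\langle I\rangle|\le(18\kappa^{1/4}+o(1))u$.*

The sequence (4) is arbitrary. The errors are therefore also small at small *fixed* hole density, uniformly as $L\to\infty$.

*Proof of (a).* Put

$$
F(y)=4\pi^2\kappa\big[\max(|y|,x)-y^2\big]+a(2\pi y).
$$

For $0<y<x$ we have $F'(y)\le-8\pi^2(\kappa-1)y<0$. For $x<y<1/2$ we have $F'(y)>0$. So $F$ has its minimum exactly at $y=\pm x$.

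Take the states of Proposition 2(iii) with $m=\pm1$, and multiply them by the charge ground state at the same twist. The upper bound in Eq. (3) gives $E_k\le E_0+u[F(x)+o(1)]$.

Any $\Psi\in\mathcal H_k$ is an orthogonal sum of products $\phi\otimes\psi$. Here $\phi$ runs over orthonormal eigenstates of $H_c$ at each twist $\theta$, and $\psi$ is a spin state with $T\psi=e^{i\theta}\psi$. The operators $H_c$, $K$, $\chi$ and $\theta$ do not connect different terms. By Eqs. (5) and (8), each normalised term obeys

$$
\langle H_c-E_0+JK\rangle\ge\langle H_c-E_c(\theta)\rangle+u\,[F(\theta/2\pi)-o(1)].
$$

The error is uniform over the terms, since otherwise a subsequence would violate Eq. (8). The lower bound in Eq. (3) now proves Eq. (9), and the two trial states are low-lying.

In a low-lying state, the terms with $\langle H_c-E_0+JK\rangle\le u[F(x)+o(1)]$ must carry weight $1-o(1)$. Using Proposition 2(ii), we obtain

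$$
|\theta|\to2\pi x,\qquad\langle H_c-E_c(\theta)\rangle=o(u),\qquad\|(\chi-\chi_0\operatorname{sgn}\theta)\Psi\|\to0.\tag{12}
$$

For fixed $\alpha$, the expectation value of Eq. (6) then gives

$$
\frac{L\sin(\alpha/L)}{u}\langle I\rangle\ge\sum_\pm w_\pm\big[a(\pm2\pi x+\alpha)-a(2\pi x)\big]-\alpha^2-o(1).
$$

Letting $\alpha\to0$ from both sides proves the formula for the current. ∎

*Proof of (b).* Let $Z=u\,\mathbb 1[\,|\chi|\ge\chi_0/2\,]$. There is $c_1>0$ such that, far enough along the sequence,

$$
H+Z\ge E_k+3c_1u\quad\text{on }\mathcal H_k.\tag{13}
$$

Otherwise there would be low-lying states with $\langle Z\rangle=o(u)$, contrary to Eq. (12). Thus an energy barrier separates the two chiralities.

Let $\Pi$ project onto the eigenstates in $\mathcal H_k$ with energy at most $E_k+c_1u$. In App. E we deduce from Eq. (13) that, for some $c_2>0$ and all normalised states in the range of $\Pi$,

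$$
\Big|\frac{d}{d\tau}\operatorname{Prob}(\chi>0)\Big|\le t\,e^{-c_2N}.\tag{14}
$$

A low-lying state lies in this range up to $o(1)$ in norm. So $\operatorname{Prob}(\chi>0)$ changes by $o(1)$ for $|\tau|\le e^{c_2N/2}/t$.

By energy conservation the state stays low-lying. At all times, Eq. (12) therefore gives $\operatorname{Prob}(\chi>0)=w_++o(1)$, and part (a) gives Eq. (11). ∎

*Proof of (c).* Let $R=\lceil\kappa^{-1/4}\rceil$. By Dirichlet's approximation theorem, there is $1\le m\le R$ such that $mx$ is within $1/R$ of an integer. Proposition 2(iii), Eq. (3) and $a(\theta)\le\theta^2$ give

$$
E_k-E_0\le u\big[\pi^2\kappa R^2+4\pi^2/R^2+o(1)\big]\le u\big[8\pi^2\sqrt\kappa+o(1)\big].
$$

Eq. (6) and $H_c\le H$ imply $|L\sin(\alpha/L)\langle I\rangle|\le\langle H-E_0\rangle+u\alpha^2$. Choosing $\alpha^2=8\pi^2\sqrt\kappa$ proves the claim. ∎

On a clean ring with $\kappa>1$, exact ground states carry the current. Indeed, for $V=0$ the first charge excitation at twist $\theta$ costs $4\pi u(\pi-|\theta|)(1+o(1))$. By Eq. (12), a low-lying state therefore consists, up to $o(1)$, of twisted Fermi seas, whose total momenta are $N\theta/L$. A ground state of definite momentum thus has $w_+\to1$ or $w_-\to1$, and

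$$
|\langle I\rangle|=2u\,\frac{2\pi k}{N}\,(1+o(1)).
$$

This is $k$ times the current of the single-flip state of Ref. [3].

For $V\neq0$ the barrier can mix the two directions of flow. Part (b) shows that this takes an exponentially long time. The barrier reduces the current according to Eq. (10), but it does not change the twist.

## IV. Conclusions

We have proved a sufficient condition for spin-flip induced superfluidity in a ring of hard-core bosons. When $J$ exceeds $t\delta$, each flipped spin adds $2\pi/N$ to the twist, to leading order. The resulting current is carried by the lowest states of the spin sector, and it survives a barrier for a time $e^{cN}/t$. Part (c) shows that $t\delta$ is the correct scale of $J$ for the effect.

The threshold $\kappa>1$ is not claimed to be optimal, and the constant $c$ is not explicit. The unpolarised point $x=1/2$ is not covered. The proof also relies on spin rotation symmetry, so it does not apply to spin-dependent impurities.

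## Appendix A: Proof of Proposition 1

The upper bound follows from $f_j\le1$. We prove the lower bound on the larger space in which Eq. (2) is not imposed. There $H_c$ does not act on the spins, and its lowest energy is still $E_0$.

Put $M=\lceil\gamma^{-1/3}\rceil+1$ and $\lambda=t\gamma^{1/3}$. For small $\gamma$ we have $M<N$, because $N\ge(1-\delta)/\delta$. We claim that, for every set $\mathcal A$ of labels at mutual cyclic distance at least $M$,

$$
\lambda\sum_{j\in\mathcal A}(1-f_j)\le H_c-E_0+\eta\lambda|\mathcal A|,\qquad\eta=O(\gamma^{1/3}).\tag{A1}
$$

This is trivial for empty $\mathcal A$. Otherwise we set $V=0$, which costs at most $|V|$.

For $j\in\mathcal A$ use $X_j+X_j^\dagger\le X_j^\dagger X_j+X_jX_j^\dagger$. The right side counts the empty sites next to particle $j$. After this replacement the particles in $\mathcal A$ are immobile. They cut the ring into $|\mathcal A|$ segments, of lengths $\ell\ge M-1$.

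Add $2tN_h$ to the Hamiltonian. The holes in each segment are then free fermions, whose one-body operator is $t$ times the Neumann Laplacian. Its levels are $\varepsilon(\pi r/\ell)$, $r=0,\dots,\ell-1$, with $\varepsilon(p)=2t(1-\cos p)$. Define

$$
\mu=\varepsilon(\pi\delta)\le\pi^2t\delta^2,\qquad\sigma=\frac1\pi\int_0^{\pi\delta}(\mu-\varepsilon)\,dp.
$$

Then $\sum_r(\mu-\varepsilon(\pi r/\ell))_+\le\mu+\sigma\ell$.

The term $-\lambda(1-f_j)$ is a potential $-\lambda$ for holes on the first site of a segment. Every normalised vector obeys $|v_1|^2\le1/\ell+2\|\nabla v\|$. So the lowest perturbed level is at least $-\lambda/\ell-\lambda^2/t$, and the other levels interlace with the unperturbed ones. A segment with $n$ holes therefore has energy at least

$$
\mu n-\sigma\ell-2\mu-\lambda/\ell-\lambda^2/t.
$$

We sum over segments, using $\sum\ell\le L$. For the clean ring,

$$
E_0+2tN_h=2tN_h-\frac{2t\sin\pi\delta}{\sin(\pi/L)}\le2tN_h-\frac{2tL}\pi\sin\pi\delta=\mu N_h-\sigma L.
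$$

This proves Eq. (A1) with $\eta=(|V|+2\mu)/\lambda+1/(M-1)+\lambda/t$.

Now cut the cycle of labels into arcs of lengths between $M$ and $2M-1$, and group the labels by their position in the arc. This gives at most $2M$ classes, each with mutual distances at least $M$. Within a class, the operators $1-P_j$ commute and have eigenvalues 0 and 2. In each joint eigenspace apply Eq. (A1) to $\mathcal A=\{j:P_j=-1\}$. Summing over the classes gives

$$
K-W\le\frac{4M}{\lambda}(H_c-E_0)+\eta K.
$$

Since $4MJ/\lambda=O(\gamma^{1/3})$, Eq. (3) follows.

## Appendix B: The charge energy

The Jordan–Wigner transformation gives $N$ free fermions with boundary phase $(-1)^{N-1}e^{i\theta}$. With $E=-2t\cos p$, their one-body characteristic polynomial is proportional to

$$
D(E,\theta)=(-1)^N\Big[\cos pL+\frac{V\sin pL}{2t\sin p}\Big]+\cos\theta.
$$

Let $p_F=\pi N/L$ and $E_F=-2t\cos p_F$. This is the $N$-th level of the chain with site 0 removed. By interlacing, it lies between the occupied and empty levels for every $\theta$.

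The trace of the one-body Hamiltonian is independent of $\theta$. Also, for real $e$ and $e'$,

$$
|e|-|e'|=\frac2\pi\int_0^\infty\ln\Big|\frac{e+i\omega}{e'+i\omega}\Big|\,d\omega.
$$

Therefore

$$
E_c(\theta)-E_0=-\frac1\pi\int_0^\infty\ln\Big|\frac{D(E_F+i\omega,\theta)}{D(E_F+i\omega,0)}\Big|\,d\omega.
$$

Put $\omega=vs/L$, with $v=2t\sin\pi\delta=2\pi uL(1+o(1))$. For bounded $s$ we have $pL=\pi N+is+O(s^2/N_h)$. Hence $D\to\cosh s+ig\sinh s+\cos\theta$, which does not vanish for $|\theta|<\pi$.

To control large $s$, write $p=p_1+ip_2$ and $\beta=Lp_2$. On the integration line,

$$
\operatorname{Re}\sin p=(\sinh^2p_2+\sin^2p_F)^{1/2}\ge|\operatorname{Im}\sin p|.
$$

So $V/(2t\sin p)$ is bounded and $|1+iV/(2t\sin p)|\ge2^{-1/2}$. This gives $|D|\ge2^{-3/2}e^\beta-C$. Moreover,

$$
s=\frac{L\sin p_1\sinh p_2}{\sin p_F}\le(1+\beta)L\sinh(\beta/L)\le Ce^{\beta/2}.
$$

The integrand is thus $O(s^{-2})$, and dominated convergence applies. The limit $a(\theta)$ of $(E_c(\theta)-E_0)/u$ has $a(0)=0$ and

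$$
a'(\theta)=\int_{-\infty}^\infty\frac{\sin\theta\,ds}{\cosh s+ig\sinh s+\cos\theta}=\frac{2A\sin\theta}{\sqrt{1+g^2}\,\sin A}=(A^2)'.
$$

Here the contour was shifted by $-i\arctan g$, which crosses no pole. Finally, Eq. (7) and periodicity make $E_c/u$ uniformly Lipschitz. The convergence is therefore uniform in $\theta$.

## Appendix C: Proof of Proposition 2(i) and (ii)

We may assume that $\Lambda=N\langle K\rangle$ is bounded. We regard $\psi$ as a state of $N$ bosons on a circle of unit length. Define $\Gamma(s_1,\dots,s_N)$ by three rules:

- $\Gamma=\psi$ when $s_1<\dots<s_N<s_1+1$.
- $\Gamma$ is symmetric under simultaneous permutations of coordinates and spins.
- $\Gamma$ is multiplied by $e^{-i\theta}$ when one coordinate increases by 1.

These are consistent because $T\psi=e^{i\theta}\psi$. Then $\Phi=e^{i\theta\sum_js_j}\Gamma$ is a normalised periodic bosonic state. Let $\rho_q$ be the probability that a given particle has momentum $2\pi q$, $q\in\mathbb Z$.

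Move particle 1 by $h\in(0,1)$. It passes $\ell$ others, where $\ell$ is binomial with parameters $N-1$ and $h$. This replaces $\psi$ by $R_\ell\psi$, with $R_\ell=P_1P_2\cdots P_\ell$. Hence

$$
\sum_q\rho_q\,e^{ih(2\pi q-\theta)}=\mathbb E_\ell\,\langle\psi,R_\ell\psi\rangle.\tag{C1}
$$

We have $(1-R_\ell)\psi=\sum_{i=1}^\ell d_i$, where $d_i=R_{i-1}(1-P_i)\psi$ and $\|d_i\|^2=2\Lambda/N^2$. The vector $d_i$ lies in the range of the singlet projector $\frac14-\mathbf S_1\cdot\mathbf S_{i+1}$. All these projectors share spin 1, so by addition of angular momenta their sum has norm at most $(\ell+1)/2$. Therefore

$$
2-2\operatorname{Re}\langle R_\ell\rangle=\|(1-R_\ell)\psi\|^2\le\frac{\ell+1}2\sum_i\|d_i\|^2=\frac{\ell(\ell+1)\Lambda}{N^2}.\tag{C2}
$$

Since $\langle1-P_i\rangle$ is real, Eq. (C2) also gives

$$
|\operatorname{Im}\langle R_\ell\rangle|\le\sum_{i=1}^\ell\|(1-R_{i-1}^\dagger)\psi\|\,\|(1-P_i)\psi\|\le\frac{\ell(\ell+1)\Lambda}{N^2}.
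$$

With $\xi_q=2\pi q-\theta$, Eq. (C1) now yields

$$
\sum_q\rho_q(2-2\cos h\xi_q)\le\Lambda\Big(h^2+\frac{2h}N\Big),\qquad\Big|\sum_q\rho_q\sin h\xi_q\Big|\le\Lambda\Big(h^2+\frac{2h}N\Big).
$$

Averaging the first bound over $h\in(0,h_0)$ shows that the weight of $|\xi_q|\ge2/h_0$ is at most $3\Lambda h_0$. So the one-body density matrices are relatively compact in trace norm. Pass to a subsequence along which they and $\Lambda$ converge, and then let $h\to0$. Fatou's lemma and dominated convergence give, for the limiting weights,

$$
\sum_q\rho_q\,q^2\le\frac{\Lambda}{4\pi^2}+y^2,\qquad\sum_q\rho_q\,q=y.\tag{C3}
$$

We now use the quantum de Finetti theorem [13] in the following form. If the one-body density matrices of a sequence of $N$-boson states converge in trace norm, then along a subsequence every $r$-body density matrix converges in trace norm to $\int|z^{\otimes r}\rangle\langle z^{\otimes r}|\,d\nu(z)$. Here $\nu$ is a probability measure on normalised one-body states.

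Write $z(s)=\sum_qz_qe^{2\pi iqs}$ with $z_q\in\mathbb C^2$, so that $\rho_q=\int|z_q|^2d\nu$. In the state $\Phi$ we have $S^z=N/2-k$ and $\langle(S^x)^2+(S^y)^2\rangle=O(N)$. Hence, $\nu$-almost surely,

$$
\sum_qz_qz_q^\dagger=\operatorname{diag}(1-x,\,x).\tag{C4}
$$

It follows that $|z_0|^2\le1-x$, with equality only if $z_0$ points up. Thus $\sum\rho_qq^2\ge1-\rho_0\ge x$. Also $\sum\rho_qq^2\ge\sum\rho_q|q|\ge|y|$, as in the mean-field problem [6]. Together with Eq. (C3), these prove (i).

For (ii), let $y=x$; the case $y=-x$ is its mirror image. Eq. (C3) forces $\rho_0=1-x$ and $\rho_1=x$. By Eq. (C4), almost every $z$ is the helix $(\sqrt{1-x},\sqrt x\,e^{2\pi is})$, up to a constant phase in each component.

The coordinates $s_j$ are independent and uniform in the state $\Phi$. So the $j$-th smallest differs from $j/N$ by $o(1)$, uniformly in $j$ and in probability. We may therefore replace $(l-j)/N$ by $s_l-s_j$ in $\chi$, which makes it a symmetric three-body operator. Its classical value on the helix is $\chi_0$. The de Finetti limit gives $\langle\chi\rangle\to\chi_0$ and $\langle\chi^2\rangle\to\chi_0^2$, which proves (ii).

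## Appendix D: Proof of Proposition 2(iii)

We start from the Bloch wall of Ref. [10] and project it onto a definite total spin. Let $\zeta=e^{2\pi im/N}$, and let $|Y\rangle$ have its down spins on the set $Y$. Define

$$
B=\binom Nk^{-1/2}\sum_{|Y|=k}\zeta^{\sum_{j\in Y}j}\,|Y\rangle,\qquad TB=\zeta^kB.
$$

The operator $K$ multiplies the amplitude of $|Y\rangle$ in $B$ by $|1-\zeta|^2$ times the number of runs of down spins. That number has mean $k(N-k)/(N-1)$ and variance $O(N)$. Hence $\|(K-e)B\|=O(N^{-3/2})$, where $Ne\to4\pi^2m^2x(1-x)$. It remains to show that the component of $B$ with $S=S^z$ has norm bounded away from zero.

For fixed $r$,

$$
\|(S^+)^rB\|^2=(r!)^2\binom N{k-r}\binom Nk^{-1}\,\mathbb E\,\big|e_r(\zeta^j:j\notin Y)\big|^2.
$$

Here $e_r$ is the elementary symmetric polynomial, and $Y$ is a uniformly random set of size $k-r$.

The power sums $\pi_l=\sum_{j\notin Y}\zeta^{lj}$ are centred sums over a sample without replacement. By the Wald–Wolfowitz theorem [14], $\pi_l/\sqrt N$ converges with all moments to a complex Gaussian of variance $x(1-x)$. Newton's identities give $e_r=\pi_1^r/r!$ plus terms of lower degree in the $\pi_l$. So $\|(S^+)^rB\|^2=r!\,(Nx^2)^r(1+o(1))$.

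On the other hand, with $n=S-S^z$,

$$
\|(S^+)^rB\|^2=\Big\langle\prod_{i=0}^{r-1}(n-i)(N-2k+n+i+1)\Big\rangle.
$$

All moments of $n$ are therefore bounded, and its factorial moments tend to $r!\,[x^2/(1-2x)]^r$. These determine a geometric distribution, so

$$
\operatorname{Prob}(n=0)\to\frac{1-2x}{(1-x)^2}>0.
$$

The normalised $n=0$ component is the required state.

## Appendix E: Proof of Eq. (14)

We use exponential conjugation, following Combes and Thomas [15]. Energy barriers were also used to localise many-body states in Ref. [16]. Our barrier is only of order $1/L$, so the errors must be bounded relative to $W$.

*Step 1: conjugation of one bond.* Let $G=\lambda N\chi$ or $G=\lambda N\chi^2$. For small $|\lambda|$,

$$
\|e^GP_je^{-G}-P_j\|\le C|\lambda|/N.\tag{E1}
$$

To see this, note that $G$ is a sum of terms on at most six spins. Those containing a given spin have total norm $O(|\lambda|)$. So the $r$-fold commutator of $G$ with an operator $O$ on six spins has norm at most $r!\,(C|\lambda|)^r\|O\|$.

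Let $G'=P_jGP_j$. Exchanging $j$ and $j+1$ changes the sine coefficients by $O(1/N)$, and only in terms containing one of these labels. So $G-G'$ is a sum of terms on at most six spins, with total norm $O(|\lambda|/N)$. Summing the commutator series gives $\|e^{sG}(G-G')e^{-sG}\|\le C|\lambda|/N$ for $0\le s\le1$. Integrating the derivative of $e^{sG}e^{-sG'}$ proves Eq. (E1).

*Step 2: a relative bound.* Let $Q=(1-P_j)/2$ and $e^GQe^{-G}=Q+\Delta$. Since $Q+\Delta$ is idempotent,

$$
(1-Q)\Delta(1-Q)=(1-Q)\Delta^2(1-Q).
$$

This block is thus $O(\lambda^2/N^2)$. Bounding the off-diagonal blocks by the Cauchy–Schwarz inequality gives

$$
\operatorname{Re}(Q+\Delta)\ge(1-C|\lambda|)Q-C|\lambda|/N^2,
$$

where Re denotes the Hermitian part.

The operator $G$ preserves $\mathcal H_k$ and commutes with $H_c$, $f_j$ and $Z$. Summing over $j$ and using $J/N=O(u)$, we find for $\tilde H=e^G(H+Z)e^{-G}$ that

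$$
\operatorname{Re}\tilde H-E_0\ge(1-C|\lambda|)(H+Z-E_0)-C|\lambda|u.
$$

By Eqs. (9) and (13), $\operatorname{Re}\tilde H\ge E_k+2c_1u$ on $\mathcal H_k$ for a small fixed $|\lambda|$.

*Step 3: localisation.* Take $G=-\lambda N\chi^2$ with $\lambda>0$. The identity $\tilde He^G\Pi-e^G\Pi H=e^GZ\Pi$ gives

$$
e^G\Pi=\int_0^\infty e^{-s\tilde H}e^GZ\,\Pi\,e^{sH}\,ds.
$$

By Step 2, the integrand has norm at most $e^{-sc_1u}\|e^GZ\|$. Hence $\|e^G\Pi\|\le c_1^{-1}e^{-\lambda N\chi_0^2/4}$, and

$$
\big\|\mathbb 1[\,|\chi|\le\chi_0/4\,]\,\Pi\big\|\le c_1^{-1}e^{-3\lambda N\chi_0^2/16}.\tag{E2}
$$

*Step 4: the rate.* Since $H_c$ commutes with $\chi$,

$$
\Big|\frac d{d\tau}\operatorname{Prob}(\chi>0)\Big|\le2J\,\big|\langle\Psi,\mathbb 1[\chi\le0]\,W\,\mathbb 1[\chi>0]\Psi\rangle\big|.
$$

The contributions involving $|\chi|\le\chi_0/4$ are exponentially small, by Eq. (E2) and $\|W\|\le2N$. For the remaining one, Eq. (E1) with $G=-\lambda N\chi$ gives

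$$
\big\|\mathbb 1[\chi<-\chi_0/4]\,W\,\mathbb 1[\chi>\chi_0/4]\big\|\le e^{-\lambda N\chi_0/2}\|e^GWe^{-G}\|\le CNe^{-\lambda N\chi_0/2}.
$$

As $J\le t$, Eq. (14) follows for large $N$.
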